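# Entangling many remote material qubits with lossy single photons and the fewest spare nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonexciting scattering of single photons can entangle remote atoms, but a lost photon costs the coherence of the atoms it was sent to. On $N$ atoms such a scheme succeeds with exponentially small probability, and the usual remedies add memory qubits or spare nodes. We determine how many spare nodes are needed when each node holds one qubit and each photon entangles two nodes with heralded probability $p$. For every stabilizer state the answer is $w_p/p$, up to an arbitrarily small fraction of $N$, where $w_p$ is a simple function of the entanglement entropies of the state. Above this number, a new protocol prepares the state exactly with $O(N^2\ln^2N)$ photons. Below it, every protocol needs exponentially many, even for fidelity 1/2. Asymptotically, $(1-p)N/(2p)$ spare nodes suffice for all stabilizer states and are necessary for almost all graph states. GHZ and lattice cluster states need no spare node at any $p>0$, and GHZ states take only $O(N)$ photons. Without spare nodes, random $d$-regular graph states have a sharp threshold at $p=(d-2)/(d-1)$.

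## I. Introduction

Entanglement among distant material qubits is the basic resource of a quantum network [1]. Li, Zhang and Zhang [2] proposed to create it from the state-dependent reflection and transmission of single photons by atom-cavity systems. For two atoms they report fidelity 0.986 with success probability 0.76, or 0.997 with probability 0.56 using two photons. They also outline an extension to many atoms and to Greenberger-Horne-Zeilinger (GHZ) states. Related reflection schemes are given in Refs. [3–5], and three single-atom nodes have recently been entangled [6]. The extension in Ref. [2] requires every step to succeed in the same run, so its success probability falls exponentially with the number $N$ of atoms.

Three methods are known to avoid this decay when each step succeeds with probability $p$. The first gives every node a memory qubit and a deterministic local gate [7]. The second joins two halves recursively and rebuilds them after a failure [8]. It needs no extra qubits, but it costs about $N^{\log_2(2/p)}$ photons for a chain or a GHZ state. The third sacrifices spare qubits to absorb the failures. It gives linear growth of chains and GHZ-type states [8–11]. For a square cluster it uses of order $(N/p)\ln N$ spare qubits [8], which percolation reduces to a multiple of $N$ [12]. Recent adaptive strategies assume a continuing supply of fresh resource states [13].

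Fault-tolerance theory gives constant qubit overhead at small error rates [14], including for state preparation with a slightly noisy output [15]. It also bounds the overhead by a channel capacity when stored qubits are noisy [16]. To our knowledge, the number of qubits needed to prepare a given state with heralded gates has not been determined.

Here we determine this number, to leading order, for every stabilizer state and every $p$. The protocol keeps the unfinished part of the state encoded in the nodes that have not yet received their final qubit. A matching lower bound follows by reading an arbitrary protocol backwards from its end.

Section II introduces the two-node operation, the GHZ protocol and the main theorem. Section III proves the theorem and applies it to several states and to the Fabry-Pérot (FP) cavities of Ref. [2]. Section IV discusses its scope.

## II. Basic idea

As in Ref. [2], each node is an atom with ground states $|\alpha\rangle=|0\rangle$ and $|\beta\rangle=|1\rangle$ in an FP cavity. Only $|\beta\rangle$ couples to the cavity, with strength $g$, on a transition that we take to be closed. The atomic and cavity amplitudes decay at rates $\gamma$ and $\kappa$. We drive the combination of the two mirror ports that couples to the cavity, at rate $\kappa_e=\kappa_1+\kappa_2$. At detuning $\omega$ the reflection amplitudes are

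$$r_x(\omega)=1-\frac{2\kappa_e}{\kappa-i\omega+g_x^2/(\gamma-i\omega)},\qquad g_\alpha=0,\quad g_\beta=g. \tag{1}$$

A reflection therefore acts on the atom as $r_++r_-Z$, with $r_\pm=(r_\alpha\pm r_\beta)/2$.

Split the photon into two time bins, separated enough for the cavity to ring down, and flip the atom after each bin. The bins then see $r_++r_-Z$ and $r_+-r_-Z$. When they are recombined, the difference port carries exactly $r_-Z$, and the other port is discarded. Place two identical nodes $a$ and $b$ in the arms of a Mach-Zehnder interferometer with phase $\varphi$ and efficiency $\eta$. A click in one of its two detectors applies

$$K_\pm=\tfrac12\sqrt\eta\;r_-(\omega)\,(Z_a\pm e^{i\varphi}Z_b). \tag{2}$$

Up to known Pauli operators, this measures $Z_aZ_b$ for $\varphi=0$ and applies $e^{i\pi Z_aZ_b/4}$ for $\varphi=\pi/2$. The pulse spectrum $\xi(\omega)$ factors out, so it does not affect the fidelity. The click probability is independent of the atomic state:

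$$p=\eta\int|\xi|^2|r_-|^2\,d\omega\;\longrightarrow\;\eta\left(\frac{\kappa_e}{\kappa}\,\frac{C}{1+C}\right)^2,\qquad C=\frac{g^2}{\kappa\gamma}, \tag{3}$$

where the limit is for long pulses. All branches without a click are diagonal in $Z_a$ and $Z_b$. If we read out both atoms in that case, the net operation is a projective measurement. This two-node step combines known techniques [3,4,17,18], and we claim no novelty for it.

With single-qubit rotations added, one photon gives the following *attempt*, for any two nodes and any single-qubit Pauli operators $P_a,P'_b$.

- With probability $p$, independently of the past, it applies $e^{i\pi P_aP'_b/4}$ or measures $P_aP'_b$, as we choose.
- Otherwise it measures $P_a$ and $P'_b$ separately.

A *protocol* starts from a product state and uses attempts, single-qubit operations and measurements, all chosen adaptively. Single-qubit operations and storage are taken to be perfect. The cost $M$ is the mean number of photons. A node is *free* if its qubit may be reset. Throughout, $0<p<1$.

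We first prepare a GHZ state on all $N$ nodes. Write $\mathrm{GHZ}_n$ for $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ on $n$ qubits, up to known single-qubit corrections. Measuring $X$ on one qubit leaves $\mathrm{GHZ}_{n-1}$. Measuring $Z_aZ_b$ joins two GHZ states, but a failure destroys both. Recursive doubling therefore costs

$$c_1=0,\qquad c_n=\frac{c_{\lfloor n/2\rfloor}+c_{\lceil n/2\rceil}+1}{p}. \tag{4}$$

This increases with $n$ and equals $[n^{\log_2(2/p)}-1]/(2-p)$ when $n$ is a power of two.

To do better, fix an integer $L>1/p$. Keep one main state $\mathrm{GHZ}_n$, starting from $n=1$, and let $a$ be one of its qubits. If the main state ever vanishes, restart it from a single $|+\rangle$. Repeat the following two steps.

(1) If at least $L$ nodes are free, prepare $\mathrm{GHZ}_L$ on them by doubling, and let $b$ be one of its qubits. Attempt $V_1=e^{i\pi X_aZ_b/4}$ and, on success, measure $Y_a$. Since $V_1^\dagger Y_aV_1=Z_aZ_b$, this joins the two states and frees $a$, so $n\to n+L-1$. On failure $n\to n-1$, and we discard the small state. The mean gain is at least $pL-1$. This drift argument is that of Refs. [8–10].

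(2) If fewer than $L$ nodes are free, prepare a GHZ state on all of them, and let $b$ be one of its qubits. Attempt in turn $V_2=e^{i\pi X_aX_b/4}$, the measurement of $Z_aZ_b$, and $V_2^\dagger$, stopping at the first failure. Because $V_2$ commutes with $Z_aZ_b$, three successes give $\mathrm{GHZ}_N$. The failures are harmless:

- If the first attempt fails, the main state becomes $\mathrm{GHZ}_{n-1}$.
- If the second fails, $Z_a$ and $Z_b$ are measured on $V_2(|00\rangle|u\rangle+|11\rangle|\bar u\rangle)$ or its odd-parity analog, where $u,\bar u$ are complementary strings. Since $V_2$ mixes $|00\rangle$ and $|11\rangle$ with equal weights, $\mathrm{GHZ}_{N-2}$ remains.
- If the third fails, $X_a$ and $X_b$ are measured on $V_2\,\mathrm{GHZ}_N$, and again $\mathrm{GHZ}_{N-2}$ remains.

Step (2) thus loses at most one qubit of the main state, and it is made $p^{-3}$ times on average. Since $n\le N$ at all times, optional stopping bounds the mean number of steps (1) by $(N+p^{-3})/(pL-1)$. Hence

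$$M\le\frac{c_L+1}{pL-1}\,(N+p^{-3})+\frac{c_L+3}{p^3}. \tag{5}$$

Connecting $N$ nodes takes at least $N-1$ successes, so $M\ge(N-1)/p$. The linear scaling is therefore optimal.

Now let $\psi$ be any stabilizer state of $N\ge2$ qubits, and let $S(T)$ be the entanglement entropy in bits of a set $T$ of nodes. For an ordering $v_1,\dots,v_N$ put $T_m=\{v_1,\dots,v_m\}$, and define

$$w_\delta(\psi)=\min_{\text{orderings}}\ \max_{0\le m\le N}\,[S(T_m)-\delta m]. \tag{6}$$

At $\delta=0$ this is the linear rank-width. The profile $S(T_m)$ also governs deterministic sequential generation [19,20].

**Theorem.**

(a) *For $0\le\delta<p$ there is a constant $K(p,\delta)$ such that every $\psi$ can be prepared exactly, on its own $N$ nodes, with*

$$M\le N^2\ln^2N\;\exp[K(w_\delta+1)\ln(w_\delta+2)]. \tag{7}$$

(b) *If $\delta>p$ and $w_\delta>3$, every protocol on these nodes whose mean output $\rho$ obeys $\langle\psi|\rho|\psi\rangle\ge1/2$ has*

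$$M\ge\tfrac14\exp[4(\delta-p)(w_\delta-3)]. \tag{8}$$

The dividing value $\delta=p$ has a simple origin. Of the last $m$ nodes that a protocol addresses, only about $pm$ survive their first photon in that period. These nodes can therefore retain only about $pm$ ebits with the others. Part (a) shows that this is essentially the only obstruction.

## III. Photon cost of the scheme in a network of single atoms and optical FP cavities

We use three standard facts.

- The stabilizers of $\psi$ supported in $T$ have $|T|-S(T)$ independent generators, and the Schmidt spectrum across any cut is flat [21].
- Every stabilizer state is a graph state up to single-qubit Clifford gates [22]. For a graph state, $S(T)$ is the binary rank of the adjacency matrix between $T$ and its complement [23].
- Measuring $Z$ deletes a vertex. Measuring $Y$ complements its neighborhood and then deletes it. Both rules hold up to known single-qubit Clifford gates [23].

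**Proof of part (a).** Fix a rate $R$ with $\delta<R<p$ and an optimal ordering in Eq. (6), and write $w=w_\delta$. Constants depend only on $p$ and $\delta$. Put $f_m=m-S(T_m)$. Since one qubit changes the entropy by at most one bit, $f_m-f_{m-1}\in\{0,1,2\}$. Also $f_0=0$ and $f_N=N$.

*Decomposition of the state.* Starting from $\psi_0=\psi$, we construct distinct nodes $q_1,\dots,q_N$ and Hermitian Pauli strings $Q_j$, and set

$$\psi_{j-1}=U_j\psi_j,\qquad U_j=e^{i\pi Q_j/4}. \tag{9}$$

They will have three properties:

- In $\psi_j$, each of $q_1,\dots,q_j$ is in a Pauli eigenstate.
- $Q_j$ acts trivially on $q_1,\dots,q_{j-1}$.
- Both $q_j$ and the support of $Q_j$ lie in $T_m$ whenever $j\le f_m$.

Given $\psi_{j-1}$, take the least $m$ with $f_m\ge j$. All earlier rotations act inside $T_m$, so its entropy is unchanged. The set $T_m\setminus\{q_1,\dots,q_{j-1}\}$ therefore supports $f_m-j+1\ge1$ independent stabilizers. Choose a nontrivial one, $F$, and a node $q_j$ in its support. Choose a Pauli operator $P$ on $q_j$ that anticommutes with $F$, and let $Q_j=iPF$. Then

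$$\psi_j=U_j^\dagger\psi_{j-1}=\frac{1+PF}{\sqrt2}\,\psi_{j-1}=\frac{1+P}{\sqrt2}\,\psi_{j-1}, \tag{10}$$

which has the required properties. The state $\psi_N$ is a product state, so it remains to apply $U_N,\dots,U_1$ in this order.

*Protected store.* We hold logical qubits in the slots of small code blocks, each of which occupies several nodes. Appendix A constructs, for each size parameter $m\ge2$, a code of length $B=O(\ln m)$ with at least $RB$ slots. Empty blocks are opened and discarded at no cost. The available operations are:

- a Clifford gate on one or two slots, which may belong to different blocks and codes;
- the release of a slot as a bare qubit on a prescribed node.

Each needs $O(B^2)$ free nodes and $O(B^2)$ photons on average. Each is exact unless it announces a failure, which has probability $O(m^{-4})$. A bare qubit can also be loaded into a slot, with an additional success factor $p$. After any announced failure we reset all nodes and begin a new run.

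*Main stage.* Say that the run is at level $m$ when it holds $\psi_{f_m}$ in the following form:

- Each node outside $T_m$ holds its own qubit, bare.
- The $S(T_m)$ qubits of $T_m\setminus\{q_1,\dots,q_{f_m}\}$ are in the store, whose blocks lie inside $T_m$.
- The known single-qubit states of $q_1,\dots,q_{f_m}$ are kept only as a classical record.

Level $N$ requires no preparation. To descend from level $m$ to level $m-1$, we do the following.

1. Swap the stored qubits, block by block, into blocks of the code with parameter $m$. In this way only $O(1)$ blocks are ever partly filled.
2. Initialize slots for the at most two qubits $q_j$ with $f_{m-1}<j\le f_m$. Apply the corresponding $U_j$ in descending order. Each takes $O(m)$ gates, by a ladder of CNOT gates.
3. Release qubit $v_m$ to its own node. It is in the store, because $q_1,\dots,q_{f_{m-1}}$ lie in $T_{m-1}$.

The store holds at most $m-f_{m-1}=S(T_{m-1})+1\le\delta m+w+1$ qubits during this descent. Store and workspace therefore fit inside $T_m$ if

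$$\frac{\delta m+w+1}{R}+O(\ln^2m)\le m. \tag{11}$$

Since $\delta<R$, this holds for all $m\ge m_0=\lceil K_0(w+1)\rceil$, with a constant $K_0$.

At level $m_0$ we release all stored qubits to their own nodes, block by block. Equation (11) leaves room for this, since a bare qubit occupies only one node. Each level involves $O(m)$ operations, so the total failure probability is at most $\sum_{m\ge m_0}O(m^{-3})$. This is below 1/2 if $K_0$ is large. The mean cost is $O(N^2\ln^2N)$. If $N\le m_0$, the main stage is skipped.

*Closing stage.* The remaining rotations act on $n=\min(m_0,N)$ nodes. Appendix B applies them with success probability $e^{-O(n\ln n)}$ and mean cost $O(n^2\ln^2n)$.

Runs are independent, so $M$ is the mean cost of a run divided by its success probability. With $n=O(w+1)$ this gives Eq. (7). ∎

**Proof of part (b).** Refine all measurement records so that the state is pure along each run. Let $\tau$ be the number of attempts, so $M=\mathbb E\tau$, and write $w=w_\delta$. Let $D_s$ be the set of nodes addressed by attempts $s,\dots,\tau$. Let $G_s$ count those nodes of $D_s$ whose first attempt in this window succeeded.

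*The output has Schmidt rank at most $2^{G_s}$ across $D_s$.* Given the record, the evolution from attempt $s$ onwards is an operator on $D_s$ times an operator on its complement. A node whose first attempt failed undergoes a rank-one operator before any two-qubit operation reaches it. The operator on $D_s$ therefore has rank at most $2^{G_s}$. Since $\psi$ has a flat Schmidt spectrum, the output $\phi$ obeys

$$|\langle\psi|\phi\rangle|^2\le2^{\,G_s-S(D_s)}. \tag{12}$$

*Some window must be highly entangled.* For the given run, order the nodes by their last attempt, latest first, with unaddressed nodes at the end. By Eq. (6), some prefix has $S(T_m)-\delta m\ge w$.

If $T_m$ contains all addressed nodes, the output is a product across this cut, and $|\langle\psi|\phi\rangle|^2\le2^{-w}<1/4$. Otherwise, note that every $D_s$ is a prefix and that consecutive ones differ by at most two nodes. So $T_m$ or $T_{m-1}$ equals some $D_s$, where $D_{\tau+1}=\emptyset$. For this $s$,

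$$S(D_s)\ge\delta|D_s|+w-1, \tag{13}$$

which in particular excludes the empty set. By Eqs. (12) and (13), a run can have squared overlap above 1/4 only if

$$G_s-\delta|D_s|\ge w-3\quad\text{for some }s\le\tau. \tag{14}$$

*Such windows are rare.* Fix $s$ and accumulate the left side of Eq. (14) forward in time. Attempt $t$ adds $k_t(x_t-\delta)$. Here $x_t$ indicates success, and $k_t\in\{0,1,2\}$ counts the nodes new to the window. The number $k_t$ is fixed before the outcome. For $\lambda=4(\delta-p)$, Hoeffding's lemma gives

$$\mathbb E\big[e^{\lambda k_t(x_t-\delta)}\,\big|\,\text{past}\big]\le e^{-\lambda k_t(\delta-p)+\lambda^2k_t^2/8}\le1. \tag{15}$$

The exponential of $\lambda$ times the running sum is thus a nonnegative supermartingale. Given that attempt $s$ is made, Ville's maximal inequality bounds the probability that the sum ever reaches $w-3$ by $e^{-\lambda(w-3)}$. Summing over $s$ and using $\sum_s\Pr(\tau\ge s)=M$, we obtain

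$$\langle\psi|\rho|\psi\rangle\le\tfrac14+Me^{-\lambda(w-3)}, \tag{16}$$

which proves Eq. (8). ∎

**Spare nodes.** Suppose that $A$ further nodes are available. They can be reset at the end, so the target becomes $\psi\otimes|0\rangle^{\otimes A}$. Spare nodes add no entropy to a prefix and subtract at most $\delta A$ in Eq. (6). Listing them first is therefore optimal, and

$$w_\delta\big(\psi\otimes|0\rangle^{\otimes A}\big)=\max\{0,\,w_\delta(\psi)-\delta A\}. \tag{17}$$

**Corollary.** *For every $\varepsilon>0$, all large $N$ and every stabilizer state $\psi$,*

$$
\begin{aligned}
A\ge w_p(\psi)/p+\varepsilon N&\ \Longrightarrow\ M=O(N^2\ln^2N)\text{ suffices for fidelity }1,\\
A\le w_p(\psi)/p-\varepsilon N&\ \Longrightarrow\ M\ge e^{\Omega(N)}\text{ is needed for fidelity }1/2.
\end{aligned} \tag{18}
$$

*The constants depend only on $p$ and $\varepsilon$.*

To see this, use $|w_\delta-w_p|\le|\delta-p|N$ and $w_p\le N/2$, and choose $\theta>0$ small in terms of $p$ and $\varepsilon$. In the first case, keep only $\lceil w_p/p+\varepsilon N\rceil$ spare nodes and take $\delta=p-\theta$. Then

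$$w_\delta-\delta A\le\theta N\Big(1+\frac1{2p}\Big)-(p-\theta)\varepsilon N\le0,$$

and part (a) applies. In the second case take $\delta=p+\theta$. Then

$$w_\delta-\delta A\ge p\varepsilon N-\theta N\Big(1+\frac1{2p}\Big)\ge\frac{p\varepsilon N}{2},$$

and part (b) applies.

We now give three applications.

(1) *Arbitrary stabilizer states.* Since $S(T_m)\le\min(m,N-m)$, every state has $w_p\le(1-p)N/2$. Appendix C shows that almost all graph states attain this value up to $O(\sqrt N)$. The number of nodes needed to prepare every stabilizer state at polynomial cost is therefore

$$N+A=\Big[\frac{1+p}{2p}+o(1)\Big]N. \tag{19}$$

(2) *Lattice cluster states.* On a hypercubic lattice of fixed dimension $D$, order the nodes by growing cubes from a corner. A prefix between the cubes of sides $\ell$ and $\ell+1$ has at least $\ell^D$ nodes. At most $(\ell+1)^D-(\ell-1)^D$ of them have a neighbor outside it. Thus $S(T_m)=O(m^{1-1/D})$, and $w_\delta$ is bounded for every $\delta>0$. At any $p>0$, the state takes $O(N^2\ln^2N)$ photons and no spare node. The constructions of Refs. [8,12] use fewer attempts, but they discard most of their qubits.

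(3) *Graphs of bounded degree.* For $d\ge3$ let

$$p_d=\frac{d-2}{d-1}. \tag{20}$$

Appendix C shows that every graph of maximum degree $d$ has $w_{p_d}\le2$. It also shows that almost every $d$-regular graph has $w_\delta=\Omega(N)$ for each $\delta<p_d$. Without spare nodes, a random $d$-regular graph state therefore costs $O(N^2\ln^2N)$ photons for $p>p_d$ and $e^{\Omega(N)}$ for $p<p_d$.

Finally, take the cavity parameters of Ref. [2]: $g=3\kappa$, $\gamma=\kappa$ and $\kappa_1=\kappa_2=0.45\kappa$. Equation (3) gives $p=0.6561\eta$. For $\eta=1$ and $L=4$, Eq. (5) becomes $M\le4.42N+49$. The table compares the mean photon numbers for an exact GHZ state at this $p$, evaluated from the closed formulas. The first strategy restarts after any loss and costs $(p^{1-N}-1)/(1-p)$.

| $N$ | Restart after any loss | Doubling, Eq. (4) | Bound of Eq. (5) |
|---|---|---|---|
| 32 | $1.4\times10^{6}$ | 195 | 191 |
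| 128 | $5\times10^{23}$ | $1.8\times10^{3}$ | 615 |
| 1024 | $5\times10^{187}$ | $5.2\times10^{4}$ | $4.6\times10^{3}$ |

At the same $p$, Eq. (19) asks for about 26% more nodes than target qubits. All graph states of degree three can be prepared at polynomial cost with no spare node once $\eta\ge0.77$.

## IV. Conclusion and discussion

We have shown how far nonexciting single-photon scattering can be scaled with one qubit per node. GHZ states can be prepared exactly at linear cost for any nonzero cooperativity and link efficiency. For a general stabilizer state, $w_p/p$ spare nodes separate polynomial from exponential cost. This fixes the optimal worst-case overhead, removes the overhead for lattice cluster states, and gives an exact threshold for random regular graphs.

The results concern the attempts defined in Sec. II. The protocols rely on a closed optical transition, so that readout after a loss is a faithful measurement. They neglect dark counts, unequal nodes and memory decay. The lower bound covers all adaptive protocols built from these attempts. It does not cover optical schemes that send one photon to more than two nodes, or that exploit coherence remaining after a loss.

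The GHZ protocol has small constants, whereas the general protocol is asymptotic and we have not optimized $K$. We do not give an algorithm for the best ordering in Eq. (6), although any ordering yields a protocol with the corresponding bound. The logarithm in the exponent of Eq. (7) and the behavior exactly at $p=p_d$ remain open.

## Appendix A: Operations on the protected store

The store combines gate teleportation [24], codes against heralded $Z$ measurements [25] and correction by teleportation [26]. Processing a few small blocks at a time to save space follows Ref. [14]. Lowering the encoding level gradually before the output is also used in Ref. [15].

*Resource states.* Any stabilizer state of $n$ qubits can be prepared on $n$ prescribed free nodes, using $O(n^2)$ other free nodes and $O(n^2)$ photons on average. The construction is a variant of that in Ref. [8].

It suffices to treat a graph state. For each vertex, prepare a star centered on its node with $\ell=\lceil4n/p\rceil$ leaves. A star is a GHZ state, so it costs $O(\ell)$ by Eq. (5). For each edge, attempt controlled-$Z$ gates between unused leaves of the two stars until one succeeds. A failure only deletes the two leaves. After a success, $Y$ measurements on the two leaves create the edge between the centers. At the end, delete the unused leaves.

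Each star needs fewer than $n$ successes. By the Chernoff bound, some star runs out of leaves with probability at most $ne^{-9n/8}<1/2$. In that case we repeat the preparation, which has not touched any stored data.

*Codes.* Let $k=\lceil RB\rceil$, and let $\Gamma$ be a uniformly random $k\times B$ binary matrix. Keep each column independently with probability $p$. If $y$ columns are kept, they have rank below $k$ with probability at most $2^{k-y}$. Splitting at $y=(p+R)B/2$ and using Hoeffding's inequality, the total probability of rank below $k$ is at most

$$e^{-(p-R)^2B/2}+2^{\,1-(p-R)B/2}. \tag{A1}$$

Some fixed $\Gamma$ does at least as well as this average. For a suitable $B=O(\ln m)$ the bound is at most $m^{-4}$, and in particular $\Gamma$ has full rank. With $H$ the Hadamard gate, define the real Clifford encoder

$$E|u\rangle=H^{\otimes B}|u\Gamma\rangle,\qquad u\in\{0,1\}^k. \tag{A2}$$

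An empty block is the product state $E|0\rangle=|+\rangle^{\otimes B}$.

*Teleportation.* Let $W$ be a Clifford isometry from the slots of a block to the desired output qubits, including their encoding. Prepare the stabilizer state $\sum_uE|u\rangle\otimes W|u\rangle$ on free nodes. Pair each qubit $a$ of the data block with the corresponding qubit $b$ of the first factor, and attempt to measure $Z_aZ_b$. On success, also measure $X_a$ and $X_b$.

The value $Z_aZ_b=(-1)^{x_i}$ for pair $i$ is learned whether or not the attempt succeeds. The value $X_aX_b=(-1)^{z_i}$ is learned on success. If the individual outcomes are ignored, the effect on all other qubits is that of a Bell measurement with $z_i$ forgotten at the failed positions.

For Bell outcomes $(x,z)$, the logical input undergoes $WE^\dagger Z^zX^xE$, because $E$ is real. Now

$$Z^zX^xE|u\rangle=(-1)^{x\cdot u\Gamma}\,H^{\otimes B}|u\Gamma+z\rangle. \tag{A3}$$

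Hence only outcomes of the form $z=u_0\Gamma$ occur, and for them

$$E^\dagger Z^zX^xE=X^{u_0}Z^{\Gamma x}. \tag{A4}$$

If the columns of $\Gamma$ at the successful positions have rank $k$, they determine $u_0$. The output is then $W$ applied to the input, up to a known Pauli string that single-qubit gates remove. Otherwise we announce a failure, which has probability at most $m^{-4}$. The measured nodes become free.

For two input blocks we do the same on both, so a resource state never exceeds $4B+1$ qubits. The choice of $W$ realizes a gate, a swap, the relocation of a block, or a release that leaves $|0\rangle$ in the slot. If the node prescribed for a release belongs to a block, we first relocate that block. To load a bare qubit, we treat it as an input block with $B=k=1$, whose single attempt must succeed.

## Appendix B: The closing stage

The state is $\psi_j$, with $j=f_n\le n$. All qubits are bare, all remaining rotations act inside $T_n$, and $q_1,\dots,q_j$ are free. Let $j_0$ be a large constant.

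While $j\ge j_0$, put $h=\lfloor Rj/4\rfloor$ and apply $U_j,\dots,U_{j-h+1}$ as one batch. Initialize $q_{j-h+1},\dots,q_j$ in their Pauli eigenstates. The batch acts trivially on $q_1,\dots,q_{j-h}$, so these nodes serve as workspace. In it we keep a store with size parameter $j$ and $h+1$ slots in use. It fits, because

$$\frac{h+1}{R}+O(\ln^2j)\le j-h\qquad(j\ge j_0). \tag{B1}$$

Assign to each rotation a stored control qubit in $|+\rangle$. A controlled-$Q_i$ gate, followed by a $Y$ measurement of the control, applies either $U_i$ or $U_i^\dagger=-iQ_iU_i$. All $U_i$ are Clifford gates, so the unwanted factors combine into one known Pauli correction at the end.

Write $Q_i=\sigma_i\bigotimes_qQ_{i,q}$ with $\sigma_i=\pm1$. For control values $x_i$,

$$\prod_iQ_i^{x_i}=\Big(\prod_i\sigma_i^{x_i}\Big)\bigotimes_q\prod_iQ_{i,q}^{x_i}, \tag{B2}$$

with the same order of $i$ in every product. The signs are $Z$ gates on the controls. The remaining factors can be applied to one data qubit at a time. For each of the at most $n$ data qubits, we load it into the extra slot, apply its $h$ controlled Pauli gates, and release it to its reserved node. We then release and measure the controls.

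Each data qubit needs one successful loading and $O(j)$ store operations. It therefore passes with probability at least $p[1-O(j^{-3})]\ge p/2$. The $O(j)$ operations on the controls alone succeed with probability at least 1/2. So a batch succeeds with probability at least $\frac12(p/2)^n$, and it costs $O(nj\ln^2j)$ photons on average.

Each batch reduces $j$ by a constant factor, so there are $O(\ln n)$ batches. The last rotations, fewer than $j_0$, are applied directly by CNOT ladders of at most $2n$ attempts each, all of which must succeed. The whole stage thus succeeds with probability $e^{-O(n\ln n)}$ at mean cost $O(n^2\ln^2n)$.

## Appendix C: Entanglement profiles of graph states

*Uniformly random graphs.* Let $|T|=m=\lfloor N/2\rfloor$. The cut matrix is a uniformly random $m\times(N-m)$ binary matrix. If its rank is at most $m-t$, its left kernel contains a $t$-dimensional subspace. There are at most $4\cdot2^{t(m-t)}$ such subspaces, and each lies in the kernel with probability $2^{-t(N-m)}$. So this event has probability at most $4\cdot2^{-t^2}$.

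Take $t=\lceil2\sqrt N\rceil$ and sum over at most $2^N$ sets. With probability tending to one, all sets of this size have $S(T)>m-t$. Hence $w_p\ge(1-p)N/2-O(\sqrt N)$.

*Maximum degree $d$.* List the connected components one after another, each in breadth-first order. Completed components contribute no entropy. Within a component, the first $k$ vertices and all their neighbors are among the first $2+k(d-1)$ vertices. In a prefix of $m\ge2$ vertices of the component, at least $\lfloor(m-2)/(d-1)\rfloor$ vertices thus give zero rows of the cut matrix. Therefore $S\le p_dm+2$, which also holds for $m=1$, and $w_{p_d}\le2$.

*Random $d$-regular graphs.* We use the known edge expansion of small sets [27], in the following form. For $d\ge3$ and $\varepsilon>0$ there is $c>0$ such that, with probability tending to one, every set of $u\le cN$ vertices spans at most $(1+\varepsilon)u$ edges.

Let $T$ be any set of $m=\lfloor cN/(1+d/2)\rfloor$ vertices. Call an outside vertex *private* if it has exactly one neighbor in $T$. Let $y$ be the number of vertices of $T$ that have a private neighbor. One private neighbor for each of them gives a $y\times y$ identity submatrix, so $S(T)\ge y$.

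Let $J$ be the set of outside vertices with at least two neighbors in $T$, so that $|J|\le dm/2$. Take the subgraph induced on $T\cup J$ and delete its isolated vertices. Its degrees obey the following:

- The $m-y$ vertices of $T$ without a private neighbor have degree $d$.
- The vertices of $J$ have degree at least 2.
- The remaining $y'\le y$ vertices have degree at least 1.

The subgraph has at most $(1+d/2)m\le cN$ vertices, so

$$d(m-y)+2|J|+y'\le2(1+\varepsilon)\,(m-y+|J|+y'). \tag{C1}$$

This gives $(d-2)(m-y)\le y+\varepsilon(d+2)m$, and hence

$$S(T)\ge y\ge(p_d-3\varepsilon)\,m. \tag{C2}$$

Every ordering has a prefix of size $m$. For $\delta<p_d$, choosing $\varepsilon<(p_d-\delta)/3$ therefore gives $w_\delta=\Omega(N)$.
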